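\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}^{1}}
\def\calS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\Mer{\mathcal{M}er}
\newcommand{\st}[1]{\mathsf{#1}}

\title{On the reduction modulo primes of quadrant walk generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generating function $Q(x,y,t)$ of a model of small steps walks in the quadrant is $D$-finite exactly when the group of the walk is finite. This classification does not settle the behavior of the counting numbers modulo a prime $p$. They are computed by a finite automaton if and only if $Q$ is algebraic modulo $p$, and a series can have this property without being $D$-finite.

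In this paper, we decide when $Q$ is algebraic for weights in any field of characteristic $p$. This happens if and only if the group is finite in characteristic $p$, or $p=2$ and the model has neither a North nor an East step. We then classify the $79$ unweighted models modulo every prime power. Exactly $23$ are automatic modulo a power of an odd prime, $34$ modulo $2^r$ for $r\geq 2$, and $38$ modulo $2$. The proof carries to characteristic $p$ an argument of Hardouin based on two non-isogenous Tate curves.
\end{abstract}

\section{Introduction}

A \emph{weighted model} over a commutative ring attaches a weight $d_{i,j}$ to each of the eight non-zero vectors of $\{-1,0,1\}^2$, which we name by the compass points $\st{N},\st{NE},\dots,\st{NW}$. Its \emph{step set} $\calS$ consists of the vectors of non-zero weight, and the model is \emph{unweighted} if these weights equal $1$. The weight of a walk is the product of the weights of its steps. Let $q_{i,j}(n)$ be the total weight of the $n$-step walks from $(0,0)$ to $(i,j)$ that stay in $\N^2$, and put $Q(x,y,t)=\sum q_{i,j}(n)x^iy^jt^n$.

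A model is \emph{non-singular} if $\calS$ lies in no closed half-plane bounded by a line through the origin. It is \emph{singular} if $\{\st{NW},\st{SE}\}\subsetneq\calS\subset\{\st{NW},\st{N},\st{NE},\st{E},\st{SE}\}$. The other step sets give trivial or half-plane problems, and we always exclude them. Up to the reflection in the diagonal, there remain $74$ non-singular and $5$ singular unweighted models \cite{BMM}.

Write
\[
S(x,y)=\sum d_{i,j}x^iy^j=\sum_j A_j(x)y^j=\sum_i B_i(y)x^i,\qquad K(x,y)=xy(1-tS(x,y)).
\]
The series $Q$ obeys the functional equation
\begin{equation}\label{eq:func}
K(x,y)Q(x,y,t)=xy+F^1(x)+F^2(y),
\end{equation}
where $F^1=K(x,0)Q(x,0,t)-K(0,0)Q(0,0,t)$ and $F^2=K(0,y)Q(0,y,t)$. Over a field, the \emph{group of the walk} is generated by the birational involutions
\[
\iota_1(x,y)=\Big(x,\frac{A_{-1}(x)}{A_1(x)\,y}\Big),\qquad \iota_2(x,y)=\Big(\frac{B_{-1}(y)}{B_1(y)\,x},y\Big).
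\]

In characteristic zero, the nature of $Q$ is known. The $23$ unweighted models with a finite group have a $D$-finite series \cite{BMM,BK}, and the other $56$ do not \cite{KR,BRS,MM}. Dreyfus, Elvey Price and Raschel \cite{DEPR} extended this equivalence to non-negative weights. Hardouin \cite{Har} then gave an algebraic proof that an infinite group prevents $D$-finiteness.

We consider the corresponding arithmetic problem: \emph{for which models and which prime powers $p^r$ can a finite automaton compute $q_{i,j}(n)$ modulo $p^r$ from the base $p$ digits of $i,j,n$?} Three general facts frame this question.
\begin{itemize}
\item For $r=1$, an automaton exists if and only if $Q$ is algebraic over $\F_p(x,y,t)$ \cite{Chr,Sal}.
\item Algebraic series and diagonals of rational functions are automatic modulo every $p^r$ \cite{DL}. This covers the $23$ models with a finite group, whose series are algebraic or positive parts of rational series \cite{BMM,BK}.
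\item A series that is not $D$-finite can still be algebraic modulo primes. Boukraa and Maillard \cite{BoM}, and Guttmann, Jensen, Maillard and Pantone \cite{GJMP}, raised the question of which counting series behave in this way. They studied it for the Ising susceptibility and for Tutte's series of colored triangulations.
\end{itemize}
To our knowledge, the problem had not been treated for quadrant models with an infinite group. The proofs by singularity analysis do not survive reduction modulo $p$.

In this paper, we solve it. Over any field of characteristic $p$, we prove that $Q$ is algebraic if and only if the group is finite, or $p=2$ and $d_{1,0}=d_{0,1}=0$ (Theorem~\ref{thm:main}). For the $79$ unweighted models we treat all prime powers (Theorem~\ref{thm:79}), with the following outcome.
\[
\begin{array}{l|ccc}
\text{modulus} & p^r,\ p \text{ odd} & 2^r,\ r\geq2 & 2\\ \hline
\text{number of automatic models} & 23 & 34 & 38
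\end{array}
\]
Thus eleven models that are not $D$-finite are automatic modulo all powers of $2$, and four more are automatic modulo $2$ but not modulo $4$. We also show that, for non-singular models with non-negative integer weights, $Q$ is $D$-finite if and only if it is algebraic modulo infinitely many primes (Corollary~\ref{cor:lg}). Our negative results concern $Q$ and its sections $Q(x,0,t)$ and $Q(0,y,t)$. We do not prove that the univariate series $Q(0,0,t)$ or $Q(1,1,t)$ is transcendental modulo $p$.

The main idea comes from \cite{Har}, which builds on the $t$-adic uniformization of Dreyfus and Hardouin \cite{DH}. The kernel curve is a Tate curve of parameter $q_1$, and the series $F^1$ gives rise to an elliptic function on a second Tate curve of parameter $q_2$. When the group is infinite, the two curves are not isogenous and share no non-constant function. This argument needs no Archimedean analysis, but the uniformization has to be rebuilt in characteristic $p$. Two new phenomena then appear: a finite group always forces algebraicity, and in characteristic $2$ an Artin--Schreier equation can do so as well.

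Section~2 constructs the uniformization in any characteristic. Section~3 proves the criterion for algebraicity, and Section~4 deals with prime powers. Section~5 determines the group of each unweighted model modulo each prime. Appendix~A contains a computation of poles.

\section{Preliminaries on walks in any characteristic}

\subsection{The kernel curve}

We shall vary the inhomogeneous term of \eqref{eq:func}.

\begin{lemma}\label{lem:unique}
Let $R$ be the ring of weights and let $h\in R[x,y][[t]]$. There is a unique triple $Q_h\in R[x,y][[t]]$, $F^1\in xR[x][[t]]$, $F^2\in R[y][[t]]$ such that $KQ_h=h+F^1+F^2$.
\end{lemma}
\begin{proof}
We have $K\equiv xy \bmod t$ and $R[x,y]=xyR[x,y]\oplus xR[x]\oplus R[y]$. So the coefficients of $t^n$ are determined by induction on $n$.
\end{proof}

For $h=x^{a+1}y^{b+1}$, the series $Q_h$ counts the walks that start from $(a,b)$, by the step-by-step decomposition that gives \eqref{eq:func}.

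Let the weights now lie in a field $k$. Let $C$ be the completion of an algebraic closure of $k((t))$, with valuation $v$ and norm $|\cdot|$. The elements of $k[x,y][[t]]$ converge on the closed unit bidisk of $C^2$. The \emph{kernel curve} $E$ is the curve $K=0$ of bidegree $(2,2)$ in $\PP(C)\times\PP(C)$. Its function field over $k(t)$ is $k(x,y)$, with $t=1/S$. Hence the group acts faithfully on $E$, and $\iota_1,\iota_2$ are the involutions of the double covers $x,y\colon E\to\PP$.

Modulo $t$, the curve becomes the \emph{square} formed by the four lines $x=0$, $x=\infty$, $y=0$, $y=\infty$. We index its corners by the diagonal steps, the origin being $\st{SW}$.

\begin{lemma}\label{lem:smooth}
For a non-singular model, $E$ is smooth of genus one. For a singular model, $E$ is irreducible and its only singular point is an ordinary node at the origin.
\end{lemma}
\begin{proof}
A singular point of $E$ must reduce to a corner. By the symmetries of the square, it suffices to study the origin. Since $K\equiv xy\bmod t$, Hensel's lemma shows that $K$ has a unique critical point with $|x|,|y|<1$. It is non-degenerate and equal to $t(d_{-1,0},d_{0,-1})+O(t^2)$. The critical value has leading term
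\begin{itemize}
\item $-td_{-1,-1}$ if $d_{-1,-1}\neq0$,
\item $-t^2d_{-1,0}d_{0,-1}$ if $d_{-1,-1}=0$ and $d_{-1,0}d_{0,-1}\neq0$,
\item $-t^3d_{-1,1}d_{0,-1}^2$ if $d_{-1,-1}=d_{-1,0}=0$ and $d_{0,-1}\neq0$.
\end{itemize}
In the last case $d_{-1,1}\ne0$, because some step goes left. The case obtained by exchanging $x$ and $y$ is similar. So a corner carries a singular point only if the three steps nearest to it are absent, and this happens only at the origin for a singular model. Finally, a reducible curve of bidegree $(2,2)$ splits into two curves with intersection number at least $2$, so it cannot be smooth or have a single node.
\end{proof}

\subsection{Automatic arrays}

An array $a\colon\N^d\to\Z/p^r\Z$ is \emph{automatic} if the arrays $n\mapsto a(p^en+\rho)$, for $e\geq0$ and $\rho\in\{0,\dots,p^e-1\}^d$, form a finite set. This set is called the $p$-kernel of $a$. A power series is automatic if its array of coefficients is. Pointwise sums and products of automatic arrays are automatic. We use the following results.

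\begin{prop}[\cite{Chr,Sal,DL}]\label{prop:christol}
A power series in several variables over $\F_p$ is automatic if and only if it is algebraic. An algebraic power series with integer coefficients is automatic modulo every $p^r$.
\end{prop}

\begin{lemma}\label{lem:sum}
Let $a(n,m)$ be automatic, where $n$ and $m$ are tuples. Assume that for each $n$ it vanishes for all but finitely many $m$. Then $\sum_m a(n,m)$ is automatic.
\end{lemma}
\begin{proof}
We have $\sum_m a(p^en+\rho,m)=\sum_{\rho'}\sum_m a(p^en+\rho,p^em+\rho')$. This lies in the finite module spanned by the arrays $\sum_m a'(n,m)$, with $a'$ in the $p$-kernel of $a$.
\end{proof}

\subsection{Non-Archimedean uniformization}

Let $\Mer(C^*)$ be the field of meromorphic functions on $C^*$. For $|q|\neq1$, put $\sigma_qf(s)=f(qs)$. The fixed field $C_q$ of $\sigma_q$ is the function field of the Tate curve $C^*/q^\Z$, in any characteristic \cite{Roq}. A function of $C_q$ without poles is constant, as one sees on its Laurent expansion.

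We need the following part of the theory of semistable reduction (see \cite{BL}, \cite[Chapter 5]{FvdP} and \cite[\S4]{BPR}). Suppose that a genus one curve over $C$ has a semistable model whose special fiber is a cycle of projective lines. Then it is a Tate curve $C^*/q^\Z$, and the lines correspond, in cyclic order, to points of the circle $\R/v(q)\Z$. A point $s$ reduces to a smooth point on one of the lines when $v(s)$ is the corresponding point of the circle. It reduces to the node joining two consecutive lines when $v(s)$ lies strictly between their points.

\begin{prop}\label{prop:unif}
For a non-singular model, there is a uniformization $s\mapsto(x(s),y(s))$ that identifies $C^*/q_1^\Z$ with $E$, with $|q_1|<1$, and there are real numbers $\theta_0<\theta_1<\theta_2<\theta_3<\theta_0+v(q_1)$ with the following properties.
\begin{itemize}
\item The annulus $\cU_x=\{\theta_0\leq v(s)\leq\theta_2\}$ maps onto $E\cap\{|x|\leq1\}$.
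\item The annulus $\cU_y=\{\theta_1\leq v(s)\leq\theta_3\}$ maps onto $E\cap\{|y|\leq1\}$.
\item The involutions $\iota_1,\iota_2$ lift to $s\mapsto\alpha/s$ and $s\mapsto\beta/s$, with $v(\alpha)=\theta_0+\theta_2$ and $v(\beta)=\theta_1+\theta_3$.
\end{itemize}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:smooth}, the result just recalled applies to the square. Let $\theta_0,\dots,\theta_3$ correspond to the lines $y=\infty$, $x=0$, $y=0$, $x=\infty$. A point has $|x|\le1$ exactly when its reduction is not on the line $x=\infty$, and similarly for $y$. This gives the first two items.

The $j$-invariant of $E$ is not integral, so every automorphism of $E$ has the form $s\mapsto cs^{\pm1}$. The quotient by $\iota_1$ is rational, so $\iota_1$ has the form $\alpha/s$. The induced reflection of the circle preserves the arc $[\theta_0,\theta_2]$. After multiplying $\alpha$ by a power of $q_1$, we get $v(\alpha)=\theta_0+\theta_2$. The same applies to $\iota_2$.
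\end{proof}

For a singular model, let $s$ be a coordinate on the normalization $\PP(C)$ of $E$ such that $0$ and $\infty$ lie above the node, as in \cite{DHRS}. The tangent cone is $xy-td_{1,-1}x^2-td_{-1,1}y^2$, whose slopes have valuations $1$ and $-1$. So $x$ and $y$ have simple zeros at $0$ and $\infty$, and the involutions are again of the form $\alpha/s$ and $\beta/s$. The quotient of the two slopes is $\beta/\alpha$.

In both cases we put $q_2=\beta/\alpha$. Then $|q_2|\neq1$, and $s\mapsto q_2s$ lifts $\iota_2\circ\iota_1$. The group of a singular model is therefore always infinite. The group of a non-singular model is infinite if and only if $q_1$ and $q_2$ are multiplicatively independent. We view $C(E)$ as a subfield of $\Mer(C^*)$.

The next lemma is the form in which we use the independence of the two curves. Its proof is that of \cite[Lemma 2.7]{Har}.

\begin{lemma}\label{lem:key}
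If the group is infinite, every element of $C_{q_2}$ that is algebraic over $C(E)$ is constant.
\end{lemma}
\begin{proof}
A pole of such an element is a pole of some coefficient of its monic minimal polynomial. So its poles map to a finite subset of $E$, which is stable under $\iota_2\circ\iota_1$. Every orbit of $\iota_2\circ\iota_1$ on the image of $C^*$ is infinite. Hence there is no pole.
\end{proof}

\subsection{Continuation of the generating functions}

We define two involutions of $C^*$ by
\[
(\jmath_1(s),\jmath_2(s))=\Big(\frac{\alpha}{q_1s},\frac{\beta}{q_1s}\Big)\ \text{ (non-singular model)},\qquad
(\jmath_1(s),\jmath_2(s))=\Big(\frac{\alpha}{s},\frac{\beta}{s}\Big)\ \text{ (singular model)}.
\]
They lift $\iota_1$ and $\iota_2$, and $\jmath_2\circ\jmath_1(s)=q_2s$.

\begin{prop}\label{prop:cont}
Let $F^1\in k[x][[t]]$ and $F^2\in k[y][[t]]$, and put $\Sigma(s)=F^1(x(s))+F^2(y(s))$.
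\begin{itemize}
\item For a non-singular model, assume that $\Sigma=-h$ on $\cU_x\cap\cU_y$, with $h\in\Mer(C^*)$. Put $\widehat h=\sigma_{q_1}h$. Let $f_1=F^1(x(s))$ on $\cU_x$ and $f_2=F^2(y(s))$ on $\cU_y$.
\item For a singular model, assume that $\Sigma=-h$ near $0$ and $\Sigma=-\widehat h$ near $\infty$, with $h$ meromorphic on $C$ and $\widehat h$ meromorphic on $\PP(C)\setminus\{0\}$. Let $f_1,f_2$ be the germs of $F^1(x(s))$ and $F^2(y(s))$ at $0$.
\end{itemize}
Then $f_1$ and $f_2$ extend meromorphically to $C^*$, and
\begin{equation}\label{eq:two}
f_1+f_2=-h,\qquad f_1\circ\jmath_1+f_2\circ\jmath_2=-\widehat h .
\end{equation}
For a non-singular model, we also have $f_1(\alpha/s)=f_1(s)$, $f_2(\beta/s)=f_2(s)$, $f_i\circ\jmath_i=\sigma_{q_1}f_i$, and
\begin{equation}\label{eq:diff}
f_1(q_2s)=f_1(s)+h(\alpha/s)-h(q_2s).
\end{equation}
\end{prop}
\begin{proof}
Let the model be non-singular. The relation $f_1+f_2=-h$ extends both functions to $\cU=\cU_x\cup\cU_y$. Since $v(q_2)=\theta_1+\theta_3-\theta_0-\theta_2$, we have
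\[
\cU\cap q_2^{-1}\cU=\{\theta_0\le v(s)\le\theta_0+\theta_2-\theta_1\},
\]
which is an annulus of positive width. For $s$ in this annulus, $s\in\cU_x$, $\alpha/s\in\cU_x\cap\cU_y$ and $q_2s\in\cU_y$. Hence
\[
f_1(q_2s)+h(q_2s)=-f_2(q_2s)=-f_2(\alpha/s)=f_1(\alpha/s)+h(\alpha/s)=f_1(s)+h(\alpha/s).
\]
This is \eqref{eq:diff}. It extends $f_1$ successively to the annuli $q_2^n\cU$, which cover $C^*$, and we set $f_2=-h-f_1$. The two symmetries hold on $\cU_x$ and $\cU_y$ respectively, hence everywhere. They give $f_i\circ\jmath_i=\sigma_{q_1}f_i$, and \eqref{eq:two} follows.

For a singular model, the identities \eqref{eq:two} hold near $0$ and near $\infty$ respectively. Replacing $s$ by $\beta/s$ in the second and subtracting it from the first, we find $f_1(s)-f_1(s/q_2)=\widehat h(\beta/s)-h(s)$ near $0$. This extends $f_1$, and then $f_2$, to $C$.
\end{proof}

By \eqref{eq:func}, the proposition applies to the series $F^1,F^2$ of the model, with $h=\widehat h=xy$.

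\section{Algebraicity and group of the walk}

In this section, $k$ has characteristic $p>0$. We begin with finite groups. In characteristic zero, a non-zero orbit sum makes $Q$ transcendental \cite{DEPR}. In characteristic $p$, this obstruction vanishes after $p$ iterations.

\begin{prop}\label{prop:finite}
Assume that the group is finite. Let $h=h_1/h_2$, with $h_1,h_2\in k[x,y,t]$ and $h_2\equiv1\bmod t$. Then $Q_h$ is algebraic over $k(x,y,t)$.
\end{prop}
\begin{proof}
The model is non-singular, and $q_2^n=q_1^m$ for some $m,n\geq1$. The fraction $h$ defines an element of $C(E)=C_{q_1}$. Apply Proposition~\ref{prop:cont} to the series $F^1,F^2$ of Lemma~\ref{lem:unique}. Iterating \eqref{eq:diff}, we get $\sigma_{q_1}^mf_1=f_1+\mathcal{O}$ with $\mathcal O\in C_{q_1}$. Hence
\[
\sigma_{q_1}^{pm}f_1=f_1+p\,\mathcal O=f_1 .
\]
So $f_1$ and $f_2$ are rational functions on the \'etale cover $E'=C^*/q_1^{pm\Z}$ of $E$.

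It remains to descend from $C$ to the algebraic closure $\Omega$ of $k(t)$ in $C$. The category of finite \'etale covers of a proper variety does not change under an extension of algebraically closed fields \cite[X.1.8]{SGA}. Thus $E'$ and its involutions $\alpha/s$ and $\beta/s$ are defined over $\Omega$. By the construction of $f_i$, its poles lie above the orbits of the poles of $h$. Its polar divisor $D_i$ is therefore defined over $\Omega$, and $f_i\in H^0(E'_\Omega,\mathcal{O}(D_i))\otimes_\Omega C$.

Apply to the second factor an $\Omega$-linear map $C\to\Omega$ that fixes $1$. We obtain $g_1,g_2\in\Omega(E')$ such that $g_1+g_2=-h$, each $g_i$ has the same symmetry as $f_i$, and its poles are among those of $f_i$. The function $c=f_1-g_1=g_2-f_2$ is invariant under both involutions, so it lies in $C_{q_2}$. It has no pole on $\cU_x\cup\cU_y$, whose $q_2$-translates cover $C^*$. Hence it is constant.

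Evaluate $c$ at a point of $\cU_x$ where $x=0$. This point is defined over $\Omega$ and $F^1(0)=0$, so $c\in\Omega$. Thus $f_1,f_2\in\Omega(E')$. It follows that $F^1$ and $F^2$ are algebraic over $k(x,t)$ and $k(y,t)$, and that $Q_h=(h+F^1+F^2)/K$ is algebraic.
\end{proof}

We now describe the second source of algebraicity. Assume that $d_{1,0}=d_{0,1}=0$, so that $d_{1,1}\neq0$, and put
\[
u(x)=d_{0,-1}x+d_{1,-1}x^2,\qquad w(y)=d_{-1,-1}+d_{-1,0}y+d_{-1,1}y^2 .
\]
Let $\psi(z)=z+z^2+2z^3+\cdots$ be the Catalan series, which satisfies $\psi-\psi^2=z$. Set
\[
Z=td_{1,1}xy,\qquad Z_1=\psi(t^2d_{1,1}u),\qquad Z_2=\psi(t^2d_{1,1}w),\qquad Q_0=\frac1{1-Z-Z_1-Z_2}.
\]
In any characteristic, we have
\[
td_{1,1}K=Z-Z^2-(Z_1-Z_1^2)-(Z_2-Z_2^2)=(Z-Z_1-Z_2)(1-Z-Z_1-Z_2)-2Z_1Z_2,
\]
and therefore
\begin{equation}\label{eq:AS}
KQ_0=xy-\frac{Z_1+Z_2}{td_{1,1}}-\frac{2Z_1Z_2Q_0}{td_{1,1}}.
\end{equation}

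\begin{prop}\label{prop:AS}
If $p=2$ and $d_{1,0}=d_{0,1}=0$, then $Q=Q_0$ and $F^i=Z_i/(td_{1,1})$. In particular, $Q$ is algebraic.
\end{prop}
\begin{proof}
The last term of \eqref{eq:AS} vanishes, and Lemma~\ref{lem:unique} applies.
\end{proof}

For example, the unweighted model $\{\st{NE},\st{W},\st{SW},\st{S}\}$ has $1,0,1,2,2,14,21,\dots$ excursions. Since $\psi\equiv\sum_n z^{2^n}\bmod 2$, the number of excursions of length $n$ is odd exactly when $n+2$ is a power of $2$.

The next proposition shows that there is no third source.

\begin{prop}\label{prop:infinite}
Assume that the group is infinite and that $Q(x,0,t)$ is algebraic over $C(x)$. Then $p=2$ and $d_{1,0}=d_{0,1}=0$.
\end{prop}
\begin{proof}
Apply Proposition~\ref{prop:cont} with $h=\widehat h=xy$. By \eqref{eq:two}, we can define
\[
e=f_1\circ\jmath_1-f_1=f_2-f_2\circ\jmath_2 .
\]
The two expressions give $e\circ\jmath_1=-e=e\circ\jmath_2$, so $e\in C_{q_2}$. The algebraic equation of $F^1$ over $C(x)$ holds for $f_1$ by analytic continuation. It also holds for $f_1\circ\jmath_1$, because $x\circ\jmath_1=x$. By Lemma~\ref{lem:key}, $e$ is constant.

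For a non-singular model, $\sigma_{q_1}f_i-f_i=\pm e$. So the principal parts of $f_i$ descend to $E$, where they are invariant under $\iota_i$. Since $f_1$ is holomorphic on $\cU_x$, its principal parts vanish wherever $|x|\le1$. Those of $f_2$ vanish wherever $|y|\leq 1$.

For a singular model, the relation $f_1\circ\jmath_1=f_1+e$ shows that $f_1$ is meromorphic at $\infty$, hence rational, with $\iota_1$-invariant principal parts. The product $f_1\cdot(f_1\circ\jmath_1)=f_1(f_1+e)$ is a rational function of $x$. Its expansion at $x=0$ is $F^1(F^1+e)$, which converges on the closed unit disk. So again $f_1$ has no pole where $|x|\le1$, and similarly for $f_2$.

In both cases, Lemma~\ref{lem:poles} gives the conclusion.
\end{proof}

The sections of an algebraic power series are algebraic, and $x$ and $y$ play symmetric roles. The three propositions therefore prove our main result.

\begin{thm}\label{thm:main}
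Consider a non-singular or singular model over a field $k$ of characteristic $p>0$. The series $Q(x,y,t)$ is algebraic over $k(x,y,t)$ if and only if
\begin{itemize}
\item the group of the walk over $k$ is finite, or
\item $p=2$ and $d_{1,0}=d_{0,1}=0$.
\end{itemize}
In all other cases, $Q(x,0,t)$ and $Q(0,y,t)$ are both transcendental.
\end{thm}

\section{Prime powers}

The two cases of Theorem~\ref{thm:main} behave differently modulo $p^2$. The first lifts to all powers of $p$, even when the group is infinite over $\Q$.

\begin{prop}\label{prop:lift}
Consider integer weights whose reduction modulo $p$ is a non-singular model with a finite group. Then $Q$ is automatic modulo $p^r$ for every $r\geq1$.
\end{prop}
\begin{proof}
Let $\mathcal A$ be the set of automatic arrays $M(a,b;n)\in\Z/p^r\Z$, with $a,b\in\N^2$ and $n\in\N$, that vanish when $\|a-b\|_\infty>n$. We view them as matrices indexed by $\N^2$, with entries $\sum_nM(a,b;n)t^n$. Their product is
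\[
(MM')(a,c;n)=\sum_{b,m,m'}M(a,b;m)\,M'(b,c;m')\,\mathbf 1_{m+m'=n}.
\]
The array $\mathbf 1_{m+m'=n}$ is automatic, so $\mathcal A$ is a ring by Lemma~\ref{lem:sum}. It contains $tT$, where $T(a,b)=d_{b-a}$ is the matrix of one step. The matrix $G=(1-tT)^{-1}$ counts the quadrant walks between two arbitrary points, and it suffices to prove that $G\in\mathcal A$.

Apply Proposition~\ref{prop:finite} over $k=\F_p(\xi,\eta)$, with
\[
h=\frac{xy}{(1-t\xi x)(1-t\eta y)}.
\]
It shows that $\sum G(a,b;n)(t\xi)^{a_1}(t\eta)^{a_2}x^{b_1}y^{b_2}t^n$ is algebraic modulo $p$. The substitution $(\xi,\eta)\mapsto(t\xi,t\eta)$ is birational, so the series in five variables without this substitution is algebraic too. By Proposition~\ref{prop:christol}, $G$ is automatic modulo $p$.

Lifting its values to $\{0,\dots,p-1\}$ gives an element $G_0$ of $\mathcal A$. Then $H=1-(1-tT)G_0$ lies in $\mathcal A$ and is divisible by $p$. Since $G_0=G(1-H)$ and $H^r=0$, we get
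\[
G=G_0(1+H+\dots+H^{r-1})\in\mathcal A.\qedhere
\]
\end{proof}

The second case does not lift for unweighted models. The obstruction is again a function on the second Tate curve.

\begin{prop}\label{prop:four}
Consider an unweighted model without the steps $\st N$ and $\st E$, whose group over $\F_2$ is infinite. Then $Q$ is not automatic modulo $4$.
\end{prop}
\begin{proof}
Let $(Q_1,G^1,G^2)$ be the triple that Lemma~\ref{lem:unique} attaches over $\Z$ to $h=Z_1Z_2Q_0/t$. By \eqref{eq:AS} and uniqueness, $Q=Q_0+2Q_1$. Suppose that $Q$ is automatic modulo $4$. So is $Q_0$, by Proposition~\ref{prop:christol}. Hence $Q_1$ is automatic modulo $2$, and $Q_1$ and $G^1$ are algebraic modulo $2$.

We now work over $\F_2$. By \eqref{eq:AS}, we have $Z+Z_1+Z_2=0$ at the points of $E$ in the closed unit bidisk. At these points $Q_0=1$, and so
\begin{equation}\label{eq:second}
tG^1+tG^2=Z_1Z_2 .
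\end{equation}

Let $z_1,z_2$ be the continuations of $Z_1=tF^1$ and $Z_2=tF^2$ given by Proposition~\ref{prop:cont}. Both $z_1$ and $z_1\circ\jmath_1$ are roots of $z^2+z=t^2u(x)$. Hence $z_1\circ\jmath_1=z_1+c$ with $c\in\{0,1\}$, and \eqref{eq:two} gives $z_2\circ\jmath_2=z_2+c$.

If $c=0$, then $z_1$ is a rational function of $x$, and thus a polynomial $ax+a'$. This requires $a^2=t^2d_{1,-1}$ and $a=t^2d_{0,-1}$. It is impossible, since $d_{1,-1}$ and $d_{0,-1}$ are not both zero. Therefore $c=1$.

Apply Proposition~\ref{prop:cont} to \eqref{eq:second}, with $h=z_1z_2$ and $\widehat h=(z_1+1)(z_2+1)$. Let $g_1,g_2$ be the continuations of $tG^1,tG^2$. Adding the two identities \eqref{eq:two}, we can define
\[
e=g_1\circ\jmath_1+g_1+z_1=g_2\circ\jmath_2+g_2+z_2+1 .
\]
Then $e\circ\jmath_1=e+1=e\circ\jmath_2$. So $e$ is a non-constant element of $C_{q_2}$. The first expression shows that it is algebraic over $C(x)$, which contradicts Lemma~\ref{lem:key}.
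\end{proof}

\section{The unweighted models}

It remains to find the primes at which the group becomes finite. We use the elliptic surface of the model and Shioda's height formula \cite{Shi}, as is done in characteristic zero in \cite{Dui} and \cite{HS}.

Consider a non-singular model over any field $k$. Blowing up the eight base points of the pencil $K=0$ gives a rational elliptic surface $X\to\PP$ over $\overline k$, with fibers $X_a$ for $t=a$. For each corner $(i,j)\in\{\pm1\}^2$, put
\[
\ell_{i,j}=\begin{cases}1&\text{if }d_{i,j}\neq0,\\ 2&\text{if }d_{i,j}=0\text{ and }d_{i,0}d_{0,j}\neq0,\\ 3&\text{otherwise,}\end{cases}
\qquad \lambda=\ell_{-1,1}+\ell_{1,-1},\qquad \mu=\ell_{-1,-1}+\ell_{1,1}.
\]
In these three cases, the generic member of the pencil misses the corner, crosses both of its sides transversally, or is tangent to one of them. Hence $X_0$ is the cycle obtained from the square by inserting $\ell_{i,j}-1$ exceptional curves at each corner. The other exceptional curves above the corners are sections.

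The remaining base points are given by the non-zero roots of $A_{\pm1}$ and $B_{\pm1}$. A simple root gives a section. A double root gives a section and one component of a fiber. By a \emph{common root} of the model, we mean a non-zero common root of $A_1$ and $A_{-1}$, or of $B_1$ and $B_{-1}$. The roots of these two pairs are counted separately.

\begin{lemma}\label{lem:height}
\begin{enumerate}
\item If there is no common root, the group is finite if and only if $\lambda\mu=2(\lambda+\mu)$.
\item Assume that there is exactly one common root, and that at most one of $A_{\pm1},B_{\pm1}$ has a double non-zero root. If the group is finite, then $6\lambda\mu/(\lambda+\mu)$ is an integer.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta$ be the pull-back to $X$ of the class of a vertical line minus the class of a horizontal line. Then $\delta^2=-2$. On $E$, the class $-\delta$ is that of $(\iota_2\iota_1P)-(P)$, for any point $P$. So the group is finite if and only if a non-zero multiple of $\delta$ is linearly equivalent to a combination of components of fibers.

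For each $a$, choose a $\Q$-divisor $V_a$ supported on $X_a$ such that $\delta-V_a$ is orthogonal to the components of $X_a$, taking $V_a=0$ when possible. By the Hodge index theorem, $\delta-\sum V_a$ has square zero if and only if it is numerically proportional to a fiber. On the rational surface $X$, numerical and linear equivalence agree. So the group is finite if and only if
\begin{equation}\label{eq:height}
-\sum_aV_a^2=2 .
\end{equation}

The class $\delta$ has degree $1$ on the horizontal sides of the square, degree $-1$ on the vertical sides, and degree $0$ on the exceptional curves. The differences of consecutive coefficients of $V_0$ along the cycle $X_0$ therefore take a value $\kappa+1$ at $\lambda$ nodes and the value $\kappa$ at the other $\mu$ nodes. They sum to zero, so $\kappa=-\lambda/(\lambda+\mu)$. Hence
\[
-V_0^2=\lambda(\kappa+1)^2+\mu\kappa^2=\frac{\lambda\mu}{\lambda+\mu}.
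\]

Let $a\neq0$. We have $V_a=0$ unless the member $t=a$ has a component of bidegree $(m,n)$ with $m\neq n$. In that case it contains a line $x=x_0$ or $y=y_0$. This line is not a side of the square, so $x_0$ or $y_0$ is a common root. This proves (1).

In case (2), only one member with $a\ne0$ contains a line. The residual curve is irreducible, since otherwise it would contain a line in the other direction. So $X_a$ has at most three components, and its root lattice has discriminant $2$ or $3$. Thus $6V_a^2\in\Z$, and \eqref{eq:height} gives the result.
\end{proof}

Consider the step sets
\[
\calS_1=\{\st{NW},\st{NE},\st{SE},\st S\},\qquad \calS_2=\calS_1\cup\{\st E\},\qquad \calS_3=\calS_1\cup\{\st W\}.
\]
Their images under the eight symmetries of the square give $4+4+3=11$ models, up to the reflection in the diagonal. We call them \emph{exceptional}. Over $\Q$ they have no common root, and $\{\lambda,\mu\}$ is $\{2,4\}$ or $\{2,3\}$, so their group is infinite. They are congruent modulo $2$ to weighted models with a finite group found by Kauers and Yatchak \cite{KY}, in which some steps have weight $2$.

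\begin{prop}\label{prop:groups}
The group of an unweighted model is finite over $\F_p$ if and only if it is finite over $\Q$, or $p=2$ and the model is exceptional.
\end{prop}
\begin{proof}
We may assume that the model is non-singular. A relation $(\iota_2\iota_1)^n=\mathrm{id}$ over $\Q$ reduces modulo $p$, and the symmetries of the square do not change the order of the group.

Up to a monomial factor, each of $A_{\pm1},B_{\pm1}$ is one of $1$, $1+z$, $1+z^2$, $1+z+z^2$. Two distinct polynomials of this list have a common root modulo $p$ only if $p=2$ and they are $1+z$ and $1+z^2$. If the model has no common root modulo $p$, it has none over $\Q$, and Lemma~\ref{lem:height}(1) gives the same answer over both fields. Otherwise, after a symmetry of the square, one of three cases occurs.

\medskip
\textbf{Case 1: $A_1=A_{-1}$.} Then $\iota_1$ is $y\mapsto1/y$ and commutes with $\iota_2$. The group is finite over $\Q$.

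\medskip
\textbf{Case 2: $\calS$ consists of $\st{NW},\st N,\st S,\st{SE}$ and a subset of $\{\st W,\st E\}$.} If the subset is empty or full, the group is finite over $\Q$ \cite{BMM}. Otherwise Lemma~\ref{lem:height}(2) applies, and $\lambda\mu/(\lambda+\mu)=10/7$. The group is then infinite in every characteristic.

\medskip
\textbf{Case 3: $p=2$, and $\calS$ consists of $\calS_1$ and a subset of $\{\st W,\st E\}$.} If the subset is full, Lemma~\ref{lem:height}(2) applies and $\lambda\mu/(\lambda+\mu)=6/5$, so the group is infinite. The other three step sets are $\calS_1,\calS_2,\calS_3$. In the coordinates $\bar x=1/x$ and $\bar y=1/y$, the involution $\iota_1$ is $\bar y\mapsto(1+\bar x)/\bar y$ modulo $2$. The involution $\iota_2$ is, respectively,
\[
\bar x\mapsto\frac{1+\bar y^2}{\bar x},\qquad \bar x\mapsto\frac{1+\bar y+\bar y^2}{\bar x},\qquad \bar x\mapsto\frac{1+\bar y}{\bar x}.
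\]
Direct iteration shows that $\iota_2\iota_1$ has order $3$, $3$ and $5$. The last case is Lyness's recurrence.
\end{proof}

\begin{thm}\label{thm:79}
Consider one of the $79$ unweighted models, a prime $p$ and an integer $r\geq1$. The array $q_{i,j}(n)$ is automatic modulo $p^r$ if and only if one of the following holds.
\begin{enumerate}
\item The model is one of the $23$ models whose group over $\Q$ is finite.
\item We have $p=2$, and the model is one of the $11$ exceptional models.
\item We have $p^r=2$, and the step set is, up to the reflection in the diagonal, one of
\[
\{\st{NE},\st W,\st{SW},\st S\},\quad \{\st{NE},\st W,\st S,\st{SE}\},\quad \{\st{NE},\st{NW},\st W,\st{SW},\st S,\st{SE}\},\quad \{\st{NE},\st{NW},\st{SE}\}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{prop:groups}, cases (1) and (2) are those in which the group over $\F_p$ is finite. Proposition~\ref{prop:lift} applies to them.

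Assume that the group over $\F_p$ is infinite. An array that is automatic modulo $p^r$ is automatic modulo the smaller powers of $p$. By Theorem~\ref{thm:main} and Propositions~\ref{prop:christol} and~\ref{prop:four}, the array is automatic if and only if $p^r=2$ and $\calS$ contains neither $\st N$ nor $\st E$.

Such a step set consists of $\st{NE}$, a non-empty subset of $\{\st{NW},\st W\}$, a non-empty subset of $\{\st S,\st{SE}\}$, and possibly $\st{SW}$. This gives twelve models up to reflection. Four of them belong to case (1), four are exceptional, and the other four are listed in (3).
\end{proof}

We end with a local--global principle for weighted models.

\begin{cor}\label{cor:lg}
For a non-singular model with non-negative integer weights, the following are equivalent.
\begin{enumerate}
\item The series $Q$ is $D$-finite.
\item For all but finitely many primes $p$, it is automatic modulo every power of $p$.
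\item It is algebraic modulo infinitely many primes.
\end{enumerate}
\end{cor}
\begin{proof}
By \cite[Theorem 1]{DEPR}, (1) holds if and only if the group is finite over $\Q$. In that case it is finite modulo every prime that divides no non-zero weight, and Proposition~\ref{prop:lift} gives (2). By Proposition~\ref{prop:christol}, (2) implies (3).

If (3) holds, Theorem~\ref{thm:main} shows that the group is finite modulo infinitely many primes. A torsion section of a rational elliptic surface has order at most $6$, in any characteristic \cite{OS}. So $(\iota_2\iota_1)^{60}$ is the identity modulo infinitely many primes, and hence over $\Q$.
\end{proof}

\appendix
\section{Principal parts of a decoupling}

The following lemma plays the role of the appendix of \cite{Har}. It holds in every characteristic, at the price of an exception in characteristic $2$. A \emph{system of principal parts} on the normalization of $E$ assigns to each point a meromorphic germ, modulo the holomorphic germs.

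\begin{lemma}\label{lem:poles}
Let $\pi_1,\pi_2$ be two systems of principal parts whose sum is the system of $-xy$. Assume that $\pi_i$ is invariant under $\iota_i$, that $\pi_1$ vanishes wherever $|x|\leq1$, and that $\pi_2$ vanishes wherever $|y|\leq1$. Then $k$ has characteristic $2$ and $d_{1,0}=d_{0,1}=0$.
\end{lemma}
\begin{proof}
Put $b=x(y-y\circ\iota_1)$. Since $\pi_1$ is invariant under $\iota_1$, the principal parts of $b$ are $\iota_1^*\pi_2-\pi_2$. Write $K=a_2(x)y^2+a_1(x)y+a_0(x)$ and $\Delta=a_1^2-4a_0a_2$. Then
\begin{equation}\label{eq:b}
b^2=\frac{x^2\Delta(x)}{a_2(x)^2},\qquad a_2=-t(d_{-1,1}+d_{0,1}x+d_{1,1}x^2).
\end{equation}
We have $\Delta\equiv x^2\bmod t$. The coefficients of $x^4$ and $x^3$ in $\Delta$ are
\[
\Delta_4=t^2(d_{1,0}^2-4d_{1,1}d_{1,-1}),\qquad \Delta_3=-2td_{1,0}-4t^2(d_{1,1}d_{0,-1}+d_{0,1}d_{1,-1}).
\]

\textbf{Case 1: $d_{1,1}\neq0$.} At the points with $x=\infty$, the coordinate $y$ is a root of $d_{1,-1}+d_{1,0}y+d_{1,1}y^2$, so $|y|\leq1$. Hence $\pi_2$ vanishes at these points, and $b$ is regular there. By \eqref{eq:b}, $\Delta_4=\Delta_3=0$.

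If the characteristic is not $2$, we obtain successively $d_{1,0}=0$, $d_{1,-1}=0$ and $d_{0,-1}=0$. This is impossible for a non-singular or singular model. So the characteristic is $2$, and $\Delta_4=0$ gives $d_{1,0}=0$. Exchanging $x$ and $y$ gives $d_{0,1}=0$.

\medskip
\textbf{Case 2: $d_{1,1}=0$.} By symmetry, we may assume that $d_{0,1}\neq0$. The function $y$ has two simple poles, $O=(\infty,\infty)$ and $P=(-d_{-1,1}/d_{0,1},\infty)$, which $\iota_2$ exchanges. At $P$, the system $\pi_1$ vanishes and $xy$ has at most a simple pole. So $\pi_2$ has order at most $1$ at $P$, and hence at $O$.

If $d_{1,0}\neq0$, then $\iota_1O=(\infty,-d_{1,-1}/d_{1,0})$, where $\pi_2$ vanishes. If $d_{1,0}=0$, then $\iota_1O=O$. In both situations, $b$ has at most a simple pole at $O$.

On the other hand, $\deg a_2=1$. If $d_{1,0}\neq0$, then $\deg\Delta=4$ and $x$ has a simple pole at $O$. If $d_{1,0}=0$, then $\deg\Delta\geq2$ and $x$ has a double pole at $O$. By \eqref{eq:b}, the function $b$ has a pole of order at least $2$ at $O$. So this case cannot occur.
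\end{proof}

\end{document}
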